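\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{informal}{Informal Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sigs}{\mathbf{s}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{A Short Proof of the $2e$ Bound for\\
Online Combinatorial Allocation with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman, Mauras, Mohan, and Reiffenh\"auser (2025) gave a $2e$-competitive
secretary algorithm for allocating items to agents whose interdependent
valuations are XOS over items and subadditive over signals. We give a short,
self-contained proof of their theorem, for the same algorithm, in which the
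factors $2$ and $e$ arise separately. Reversing the arrival order shows that the
optimal allocation keeps half of its welfare, in expectation, if every agent uses
only the signals known on her arrival. A one-line averaging inequality, which
does not use subadditivity, shows that the algorithm collects a
$\lfloor n/e\rfloor/n$ fraction of this welfare. A refinement of the same
inequality removes the rounding loss, so the ratio $2e$ holds for every number
$n$ of agents, with no lower-order term.
\end{abstract}

\section{Introduction}

In the secretary problem, candidates appear in random order and each must be
accepted or rejected on the spot. Watching the first $1/e$ fraction and then
accepting the first candidate who is best so far is $e$-competitive
\citep{Dynkin63}. This rule has been extended in two directions that concern us.
\begin{enumerate}
\item \textbf{Many items.} Agents have values for bundles.
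\citet{KRTV13} keep the ratio $e$ for XOS valuations, by giving each newcomer
what is left of her bundle in an optimal allocation to the agents seen so far.
\item \textbf{Interdependence.} Each agent holds a signal, and her value depends
on everyone's signals \citep{MW82}, including those of agents yet to arrive. For
one item, \citet{MMR24} obtain the ratio $2e$ when values are subadditive over
signals.
\end{enumerate}
The main theorem of \citet{FMMR25} is that the ratio $2e$ is still achievable
when both features are present. This note gives a simpler proof of that theorem.

\subsection{Our Results}

\begin{informal}[\citealp{FMMR25}]
Suppose that valuations are XOS over items and subadditive over signals. Then the
algorithm of Kesselheim et al., run with all unseen signals set to zero, is
$2e$-competitive.
\end{informal}

We prove this as Theorem~\ref{thm:main}. The companion ratio of $4$, for
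valuations that are XOS over signals, takes a few more lines
(Theorem~\ref{thm:xos}). We do not revisit the truthful matching mechanism of
that paper.

\paragraph{The Earlier Approach.}
\citet{FMMR25} first adapt the per-step bound of \citet{KRTV13}. This leaves, for
each agent, a sum of conditional expected values with weights $1/(t-1)$. Their
Claim~1, which follows \citet{MMR24}, handles interdependence by cutting this sum
into three ranges, at about $n/(e-1)$ and $n-n/e$. Each range is estimated by a
logarithm. Subadditivity then pairs the two outer ranges with each other and the
middle range with itself, and the constant comes from the identity
$\ln\frac{e}{e-1}+\ln\frac{e-1}{\sqrt e}=\frac12$. The outcome is a
$\frac{\lfloor n/e\rfloor}{n}\bigl(\frac12+\Theta(1/n)\bigr)$ fraction of the
optimum, where the lower-order term is not evaluated.

\paragraph{Separating the Two Factors.}
We keep the per-step bound, with a full proof, and replace what comes after it.
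The idea is to compare the algorithm with an intermediate benchmark. Let $a_t$ be
the expected value of the $t$-th arrival for her bundle in the true optimum, under
the signals known at time $t$. The benchmark is $a_1+\dots+a_n$, summed over
\emph{all} steps, even those that the algorithm skips. This sum is at least
$\OPT/2$ by reversal of the arrival order. The algorithm collects a
$\lfloor n/e\rfloor/n$ fraction of it because $a_t$ is nondecreasing, so the
skipped steps are the least valuable ones. That comparison is the single
line~\eqref{eq:average}, and its only numerical input is the harmonic-sum bound of
the classical secretary problem.

This already gives the guarantee $\frac{\lfloor n/e\rfloor}{n}\cdot\frac12$.
Appendix~\ref{app:missing} is needed only to replace $\lfloor n/e\rfloor/n$ by
exactly $1/e$.

\subsection{Related Work}

\paragraph{Online Resource Allocation.}
The algorithm and both theorems are due to \citet{FMMR25}.
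Lemma~\ref{lem:step} is the argument of \citet{KRTV13}, which exposes the arrival
order backwards; \citet{FMMR25} observed that it carries over to interdependent
values. Subtracting a pivot value from a monotone sequence, as we do
in~\eqref{eq:average}, is the classical device behind the inequality of
\citet{Steffensen18}. A related tool, Chebyshev's sum inequality, is applied to
submodular secretary problems by \citet{KT17}.

\paragraph{Interdependent Values.}
\citet{EFFG18} analyze an offline auction by pairing each permutation with one in
which a bidder's predecessors and successors trade places. Our reversal step is
the same idea. \citet{EFFGK19} similarly pair a random set of signals with its
complement. Agents who use only the signals known on arrival are called
\emph{myopic} by \citet{MMR24}, so our benchmark is the myopic welfare of the true
optimal allocation. What we add is the observation that passing through this
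benchmark makes the three-range estimate unnecessary.

\section{Model and Preliminaries}

We use the model of \citet{FMMR25}. There are $n$ agents and $m$ items. Agent $i$
has a signal $s_i\ge0$, and her value for a bundle $X\subseteq[m]$ under the
profile $\sigs=(s_1,\dots,s_n)$ is $v_i(X,\sigs)\ge0$. Each $v_i$ is nondecreasing
in the bundle and in every signal. For $A\subseteq[n]$, the profile $\sigs_A$
agrees with $\sigs$ on $A$ and is zero elsewhere.

\subsection{Complement-Free Valuations}

Each condition below is required for all bundles $X$, all profiles $\sigs$, and
all $p\in[0,1]$.

\begin{definition}[Subadditive over signals]\label{def:sub}
For every $A\subseteq[n]$, we have
$v_i(X,\sigs)\le v_i(X,\sigs_A)+v_i(X,\sigs_{[n]\setminus A})$.
\end{definition}

Applying this to the profile $\sigs_{A\cup A'}$ and using monotonicity gives
$v_i(X,\sigs_{A\cup A'})\le v_i(X,\sigs_A)+v_i(X,\sigs_{A'})$ for all sets $A,A'$,
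disjoint or not.

\begin{definition}[XOS over signals]\label{def:xos-signals}
If a random set $A\subseteq[n]$ contains each agent with probability at least
$p$, then $\E[v_i(X,\sigs_A)]\ge p\cdot v_i(X,\sigs)$.
\end{definition}

\begin{definition}[XOS over items]\label{def:xos-items}
If a random set $Y\subseteq X$ contains each item of $X$ with probability at least
$p$, then $\E[v_i(Y,\sigs)]\ge p\cdot v_i(X,\sigs)$.
\end{definition}

\subsection{Approximation Ratio}

Valuations and signals are fixed in advance. The agents arrive in a uniformly
random order $i_1,\dots,i_n$, and $A^t=\{i_1,\dots,i_t\}$. At step $t$ the
algorithm learns the signal and the valuation function of $i_t$, and irrevocably
gives her a bundle $B^t$ of unallocated items. Its welfare is
$\ALG=\sum_t v_{i_t}(B^t,\sigs)$.

For each nonempty $A\subseteq[n]$, fix a partition $(O_i^A)_{i\in A}$ of all the
items, with empty parts allowed, that maximizes
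$\sum_{i\in A}v_i(O_i^A,\sigs_A)$. By monotonicity, leaving items out cannot
increase this sum. Ties are broken by a fixed rule, so the partition depends on
the set $A$ and not on the order in which its members arrive. Write
$O_i^*=O_i^{[n]}$ and $\OPT=\sum_i v_i(O_i^*,\sigs)$. An
\emph{$\alpha$-approximation} is an algorithm with $\E[\ALG]\ge\OPT/\alpha$ on
every instance.

\section{Secretary Algorithm for Valuations that are XOS over Items}

We analyze Algorithm~\ref{alg:main} through one sequence of numbers. Define
\[
f_i(A)=v_i(O_i^*,\sigs_A)
\qquad\text{and}\qquad
a_t=\E\bigl[f_{i_t}(A^t)\bigr]\quad(1\le t\le n).
\]

\begin{algorithm}[ht]
Give nothing to the first $k$ agents.

At each step $t>k$, agent $i_t$ \emph{requests} the bundle $O_{i_t}^{A^t}$. Give
her the set $B^t$ of requested items that are still unallocated.
\caption{The algorithm of \citet{FMMR25}, with sample size $k$}
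\label{alg:main}
\end{algorithm}

\subsection{Subadditive over Signals}

\begin{theorem}\label{thm:main}
Let the valuations be XOS over items and subadditive over signals. For every $n$,
Algorithm~\ref{alg:main} with $k=\lfloor n/e\rfloor$ is a $2e$-approximation.
\end{theorem}

\begin{proof}
If $n\le2$, the first agent receives all the items, and her expected value is at
least $\OPT/n$. So assume $n\ge3$, that is, $k\ge1$. The per-step bound,
Lemma~\ref{lem:step} below, gives
\begin{equation}\label{eq:steps}
\E[\ALG]\ \ge\ k\sum_{t=k+1}^n\frac{a_t}{t-1}.
\end{equation}

The arrival order stays uniform if we swap positions $t$ and $t+1$. Hence
$a_{t+1}=\E[f_{i_t}(A^{t+1})]\ge a_t$. It also stays uniform if we reverse it.
Hence, by subadditivity over signals,
\begin{equation}\label{eq:reverse}
a_t+a_{n+1-t}
=\E\bigl[f_{i_t}(\{i_1,\dots,i_t\})+f_{i_t}(\{i_t,\dots,i_n\})\bigr]
\ \ge\ \E\bigl[f_{i_t}([n])\bigr]=\frac{\OPT}{n}.
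\end{equation}

Let $c=a_{k+1}\ge0$ and $H=\sum_{t=k+1}^n\frac1{t-1}\ge\ln\frac nk\ge1$. The
difference $a_t-c$ is nonnegative for $t>k$ and nonpositive for $t\le k$.
Therefore
\begin{equation}\label{eq:average}
\sum_{t=k+1}^n\frac{a_t}{t-1}
= cH+\sum_{t=k+1}^n\frac{a_t-c}{t-1}
\ \ge\ c+\sum_{t=1}^n\frac{a_t-c}{n}
=\frac1n\sum_{t=1}^n a_t
\ \ge\ \frac{\OPT}{2n},
\end{equation}
where the last step averages~\eqref{eq:reverse} over $t$. Together
with~\eqref{eq:steps}, this gives
\[
\E[\ALG]\ \ge\ \frac{\lfloor n/e\rfloor}{n}\cdot\frac{\OPT}{2}.
\]
This is the ratio $2e$ up to the rounding of $n/e$. The slack
in~\eqref{eq:average} pays for the rounding, as we verify in
Appendix~\ref{app:missing}.

\begin{claim}\label{claim:round}
The left-hand side of~\eqref{eq:average} is at least
$\frac{n/e}{k}\cdot\frac{\OPT}{2n}$.
\end{claim}

Substituting this into~\eqref{eq:steps} yields $\E[\ALG]\ge\OPT/(2e)$.
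\end{proof}

\begin{lemma}\label{lem:step}
If the valuations are XOS over items and $1\le k<t\le n$, then
$\E[v_{i_t}(B^t,\sigs)]\ge\frac{k}{t-1}\,a_t$.
\end{lemma}

\begin{proof}
Condition on $A^t=A$ and $i_t=i$, and fix an item $j$. Expose
$i_{t-1},i_{t-2},\dots,i_{k+1}$ in this order. Just before $i_r$ is exposed, the
set $A^r$ is known and $i_r$ is uniform in it. Exactly one member of $A^r$ holds
$j$ in the partition $O^{A^r}$, so $j$ is requested at step $r$ with conditional
probability $1/r$. Thus $j$ is still unallocated at step $t$ with probability
$\prod_{r=k+1}^{t-1}(1-\frac1r)=\frac{k}{t-1}$. By
Definition~\ref{def:xos-items} and monotonicity in the signals, the conditional
expected value of agent $i$ is at least $\frac{k}{t-1}\,v_i(O_i^A,\sigs_A)$.

Now average over $i$, which is uniform in $A$. By the optimality of $O^A$,
\[
\E\bigl[v_{i_t}(B^t,\sigs)\mid A^t=A\bigr]
\ \ge\ \frac{k}{t-1}\cdot\frac1t\sum_{i\in A}v_i(O_i^A,\sigs_A)
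\ \ge\ \frac{k}{t-1}\cdot\frac1t\sum_{i\in A}v_i(O_i^*,\sigs_A).
\]
The right-hand side equals $\frac{k}{t-1}\,\E[f_{i_t}(A^t)\mid A^t=A]$. Taking the
expectation over $A$ proves the lemma.
\end{proof}

\subsection{XOS over Signals}

For completeness we derive the companion bound. The calculation is that of
\citet{FMMR25}, in our notation.

\begin{theorem}\label{thm:xos}
Let the valuations be XOS over items and XOS over signals. For every $n$,
Algorithm~\ref{alg:main} with $k=\lfloor n/2\rfloor$ is a $4$-approximation.
\end{theorem}

\begin{proof}
The algorithm is optimal for $n=1$, so let $n\ge2$. Given $i_t$, the set $A^t$
contains each agent with probability at least $\frac{t-1}{n-1}$.
Definition~\ref{def:xos-signals} therefore gives
$a_t\ge\frac{t-1}{n-1}\cdot\frac{\OPT}{n}$. Summing Lemma~\ref{lem:step} over
$t>k$, and using $4k(n-k)\ge n^2-1\ge n(n-1)$, we obtain
$\E[\ALG]\ge\frac{k(n-k)}{n(n-1)}\,\OPT\ge\OPT/4$.
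\end{proof}

\begin{thebibliography}{9}

\bibitem[Dynkin(1963)]{Dynkin63}
E.~B. Dynkin.
The optimum choice of the instant for stopping a Markov process.
\emph{Soviet Mathematics Doklady}, 4:627--629, 1963.

\bibitem[Eden et~al.(2018)]{EFFG18}
A.~Eden, M.~Feldman, A.~Fiat, and K.~Goldner.
Interdependent values without single-crossing.
In \emph{Proc.\ EC}, 2018. arXiv:1806.03865.

\bibitem[Eden et~al.(2019)]{EFFGK19}
A.~Eden, M.~Feldman, A.~Fiat, K.~Goldner, and A.~R. Karlin.
Combinatorial auctions with interdependent valuations: SOS to the rescue.
In \emph{Proc.\ EC}, 2019.

\bibitem[Feldman et~al.(2025)]{FMMR25}
M.~Feldman, S.~Mauras, D.~Mohan, and R.~Reiffenh\"auser.
Online combinatorial allocation with interdependent values.
In \emph{Proc.\ EC}, pages 189--205, 2025. arXiv:2507.23500.

\bibitem[Kesselheim et~al.(2013)]{KRTV13}
T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking.
An optimal online algorithm for weighted bipartite matching and extensions to
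combinatorial auctions.
In \emph{Proc.\ ESA}, pages 589--600, 2013.

\bibitem[Kesselheim and T\"onnis(2017)]{KT17}
T.~Kesselheim and A.~T\"onnis.
Submodular secretary problems: Cardinality, matching, and linear constraints.
In \emph{Proc.\ APPROX/RANDOM}, 2017. arXiv:1607.08805.

\bibitem[Mauras et~al.(2024)]{MMR24}
S.~Mauras, D.~Mohan, and R.~Reiffenh\"auser.
Optimal stopping with interdependent values.
In \emph{Proc.\ EC}, pages 246--265, 2024. arXiv:2404.06293.

\bibitem[Milgrom and Weber(1982)]{MW82}
P.~R. Milgrom and R.~J. Weber.
A theory of auctions and competitive bidding.
\emph{Econometrica}, 50(5):1089--1122, 1982.

\bibitem[Steffensen(1918)]{Steffensen18}
J.~F. Steffensen.
On certain inequalities between mean values, and their application to actuarial
problems.
\emph{Skandinavisk Aktuarietidskrift}, 1:82--97, 1918.

\end{thebibliography}

\appendix
\section{Missing Proofs}\label{app:missing}

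\begin{proof}[Proof of Claim~\ref{claim:round}]
Let $S$ be the left-hand side of~\eqref{eq:average}, and put
$\rho=\frac{n}{ek}$ and $\mu=\frac{\OPT}{2n}$. We must show that $S\ge\rho\mu$.
We repeat~\eqref{eq:average}, replacing the weight $1/n$ by
$u_t=1/\max(t-1,\,n-t)$. Write $G=\sum_{t=1}^n u_t$ and $x^+=\max(x,0)$. Since
$u_t=u_{n+1-t}$, pairing $t$ with $n+1-t$ and using~\eqref{eq:reverse} gives
\begin{equation}\label{eq:refined}
S\ \ge\ cH+\sum_{t=1}^n u_t\,(a_t-c)^+\ \ge\ cH+(\mu-c)^+\,G.
\end{equation}
So the claim holds whenever $H\ge\rho$ and $G\ge\rho$. We have
\[
H=\int_k^n\frac{dy}{\lfloor y\rfloor}
\ge\frac{n/e-k}{k}+\int_{n/e}^n\frac{dy}{y}=\rho,
\qquad
G\ge\int_0^n\frac{dy}{\max(y,\,n-y)}=2\ln2>\frac43 .
\]
For $n\ge9$ we have $k\ge3$, so $\rho<1+\frac1k\le\frac43<G$. Also $\rho<\frac43$
for $n=3,6,7$. For $n=4$ and $n=8$ we have $\rho=\frac4e<\frac32$, while $G$
equals $\frac53$ and $\frac{319}{210}$ respectively, both larger than $\frac32$.

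This leaves $n=5$, where $k=1$, $H=\frac{25}{12}$ and $G=\frac53$. By
subadditivity over signals,
\[
c=a_2=\frac1{20}\sum_{i}\sum_{i'\ne i}f_i(\{i,i'\})\ \ge\ \frac{\OPT}{20}=\frac\mu2 .
\]
Hence~\eqref{eq:refined} gives
$S\ge\mu G+c(H-G)\ge\frac{H+G}{2}\,\mu=\frac{15}{8}\,\mu\ge\frac5e\,\mu=\rho\mu$.
\end{proof}

\end{document}
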